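\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[includeheadfoot,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\var}{var}
\newcommand{\defeq}{\coloneqq}
\newcommand{\TSL}{\mathrm{TSL}}
\newcommand{\gJ}{\mathscr{J}}
\newcommand{\gR}{\mathscr{R}}
\newcommand{\gL}{\mathscr{L}}

\title[The finite basis problem for involution semigroups]{Inverse semigroupoids and the finite basis problem for involution semigroups}
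\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite involution semigroup has no finite basis of identities whenever its underlying semigroup is inherently nonfinitely based. The best general result so far required the involution to be twisted, which excludes all regular $*$-semigroups.

The main step is to show that the six-element Brandt monoid, with inversion, lies in no variety generated by a finitely based finite algebra, associative or not. The witnesses are described by actions of inverse semigroupoids on bundles over a cycle. As consequences, every finitely based finite regular involution monoid is a union of groups, and the Jones monoids of degree at least four are nonfinitely based under reflection.
\end{abstract}

\maketitle

\section{Introduction}

The finite basis problem asks which finite algebras have identities that all follow from finitely many of them. For semigroups, one of the main tools is Sapir's description \cite{Sapir1,Sapir2} of the \emph{inherently nonfinitely based} finite semigroups, those which lie in no finitely based locally finite variety. The basic example is the six-element Brandt monoid $B$, and most of the classical monoids of matrices, relations and diagrams belong to this class. We refer to \cite{Volkov} for a survey.

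Many of these semigroups carry an involution, such as transposition of matrices or reflection of diagrams. Adding it to the signature changes the problem: a finite involution semigroup may be finitely based although its semigroup reduct is not \cite{Lee}. This leads to the question of whether Sapir's stronger obstruction survives. \emph{Can a finite involution semigroup be finitely based if its reduct is inherently nonfinitely based?}

Auinger, Dolinka and Volkov \cite{ADV1,ADV2} extended Sapir's method to involutions. Together with Pervukhina \cite{ADPV}, they showed that the answer is negative for \emph{twisted} involution semigroups, which remain inherently nonfinitely based. This has recently been extended to infinite twisted semigroups by Hu, Luo and Volkov \cite{HLV}. The method cannot settle the general question. Indeed, $B$ with inversion is not inherently nonfinitely based \cite{Sapir3}, and neither is any finite regular $*$-semigroup, that is, any finite involution semigroup satisfying $xx^*x\approx x$ \cite{ADV1}.

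Two other methods apply in the untwisted case. The first uses critical Rees matrix semigroups \cite{ADV1,ADV2} and requires nontrivial subgroups. The second goes back to Kleiman \cite{Kleiman}, who proved that $B$ is nonfinitely based as an inverse semigroup. Ka\v{d}ourek \cite{Kad2} extended this to finite inverse semigroups with solvable subgroups whose varieties contain $B$. Gusev and Volkov \cite{GV} carried his construction over to involution semigroups whose reducts are block-groups with solvable subgroups. (In a \emph{block-group}, every element has at most one inverse.) None of these methods applies to the Jones monoids under reflection, studied in \cite{ADV2,ACHLV}: they are regular $*$-semigroups, their subgroups are trivial, and they are not block-groups.

The purpose of this article is to answer the question in full. We prove that \emph{every finite involution semigroup with inherently nonfinitely based reduct is nonfinitely based} (Theorem \ref{thm:main}). The main step is Theorem \ref{thm:brandt}: no finite algebra whose variety contains $B$ is finitely based. Nothing is assumed about the multiplication of this algebra, and $B$ may carry any operations derived from product, inversion and intersection, provided the product is among them. For product and intersection alone, that is, for semirings, a stronger property was recently proved by Ren, Yue and Zhou \cite{RYZ}. By \cite{Sapir3}, that property fails for product and inversion.

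We use terminology from Cordeiro's work on inverse semigroupoids \cite{Cordeiro}. In these terms, an inverse semigroupoid acts by partial bijections between the fibres of a bundle, and our graphs lie in the resulting semidirect product. One step resembles his version of Stone duality: homomorphisms between semigroups of bisections are obtained by pulling back along coverings. We turn membership in the variety of $B$ into a separation problem in a graph. The resulting criterion is a variant of Ka\v{d}ourek's test \cite{Kad1}. We then build the graphs from hypergraphs of large girth and chromatic number, which were used in the finite basis problem for semirings by Jackson, Ren and Zhao \cite{JRZ}.

The second section contains the separation criterion. In the third section we construct finite inverse monoids which are locally in the variety of $B$, but violate an identity of all monoids of a prescribed size. In the fourth and last section we show that an involution semigroup as in the question is either inherently nonfinitely based or has $B$ in its variety, and we draw the consequences.

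\subsection*{Notation and running conventions}

Partial bijections act on the right, so $st$ means ``first $s$, then $t$''. This is opposite to \cite{Cordeiro}, but agrees with the way words are read along paths. The set $\mathcal{I}(\Omega)$ of partial bijections of a set $\Omega$ carries the product, the inversion $s\mapsto s^*$, the intersection of graphs $s\wedge t$, the empty map $0$ and the identity map $1$. We call these five operations the \emph{full signature}. The \emph{rank} of $s$ is $|\dom(s)|$, and $[\omega,\omega']$ is the map of rank one sending $\omega$ to $\omega'$.

The \emph{Brandt monoid} $B$ is the subalgebra of $\mathcal{I}(\{0,1\})$ consisting of the identity and the five maps of rank at most one. The variety generated by an algebra $A$ is denoted by $\var A$.

We assume familiarity with Green's relations, for which our reference is \cite{Howie}. Recall that if $x,y$ lie in a $\gJ$-class $J$ of a finite semigroup, then $xy\in J$ if and only if $L_x\cap R_y$ contains an idempotent, and in this case $xy\in R_x\cap L_y$. Also, $x\mathrel{\gJ}x^2$ implies that $x$ lies in a subgroup.

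\subsection{Inherently nonfinitely based semigroups}

The \emph{period} of a finite monoid is the least $d\geq1$ such that it satisfies $x^{m+d}\approx x^m$ for some $m$. The \emph{hypercentre} of a finite group is the last term of its upper central series. The quotient by the hypercentre has trivial centre.

\begin{theorem}[{Sapir \cite{Sapir2}; see also \cite{Volkov}}]\label{thm:sapir}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A finite semigroup $S$ is inherently nonfinitely based if and only if $eSe$ is so for some idempotent $e\in S$.
\item A finite monoid $M$ of period $d$ is inherently nonfinitely based if and only if there are $a\in M$ and an idempotent $f\in MaM$ such that $faf$ and $fa^{d+1}f$ do not lie in a common coset of the hypercentre in the group $H_f$. (This includes the case in which one of them is not in $H_f$.)
\end{enumerate}
\end{theorem}

An \emph{involution semigroup} is a semigroup with a unary operation satisfying $(xy)^*\approx y^*x^*$ and $x^{**}\approx x$. Its terms are \emph{involutory words}, that is, words in the variables and their starred copies. The \emph{twisted semilattice} $\TSL=\{g,g^*,0\}$ consists of two distinct idempotents $g,g^*$ and a zero, with $gg^*=g^*g=0$. An involution semigroup is \emph{twisted} if its variety contains $\TSL$.

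The \emph{Zimin words} are defined by $Z_1=x_1$ and $Z_{n+1}=Z_nx_{n+1}Z_n$. We let $Z_0$ be the empty word. A word $w$ is an \emph{involutory isoterm} for $S$ if $S$ satisfies no identity $w\approx w'$ with $w'$ an involutory word different from $w$.

\begin{theorem}\label{thm:adv}
A finite involution semigroup $S$ is inherently nonfinitely based in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item {\normalfont\cite[Theorem 2.3]{ADV1}} every $Z_n$, $n\geq1$, is an involutory isoterm for $S$;
\item {\normalfont\cite[Theorem 3.1]{ADPV}} $S$ is twisted and its reduct is inherently nonfinitely based.
\end{enumerate}
\end{theorem}

\subsection{Hypergraphs}

The \emph{incidence graph} of a hypergraph is the bipartite graph which joins each hyperedge to its vertices.

\begin{theorem}[{Erd\H{o}s and Hajnal \cite{EH}}]\label{thm:eh}
For all integers $m,c,g\geq2$ there is a finite $m$-uniform hypergraph whose incidence graph has no cycle of length at most $g$, and such that every colouring of the vertices with $c$ colours has a monochromatic hyperedge.
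\end{theorem}

\section{Actions and cuts}

\subsection{Actions on bundles}

As in \cite{Cordeiro}, a \emph{bundle} is a map $\pi\colon\Omega\to\Omega^{(0)}$. It determines an inverse semigroupoid $\mathcal{I}(\pi)$ with vertex set $\Omega^{(0)}$, whose arrows from $i$ to $j$ are the partial bijections from $\pi^{-1}(i)$ to $\pi^{-1}(j)$.

Let $\Omega$ be finite, and let $\mathcal{A}$ be a set of nonempty arrows of $\mathcal{I}(\pi)$, which we call \emph{letters}. They generate an inverse semigroupoid $\mathcal{S}$ acting on $\Omega$. The semidirect product $\mathcal{S}\ltimes\Omega$ has vertex set $\Omega$, and an arrow $(\omega,s)$ from $\omega$ to $\omega s$ whenever $\omega\in\dom(s)$. The arrows $(\omega,x)$ with $x\in\mathcal{A}$ form a labelled graph, the \emph{graph of $\mathcal{A}$}, from which the letters can be read off. Its connected components are always taken without regard to the direction of the edges.

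Every function $\chi\colon\Omega\to\{0,1\}$ is the vertex map of a homomorphism from $\mathcal{S}\ltimes\Omega$ to the pair groupoid $\{0,1\}\times\{0,1\}$. The elements of $B$ are bisections of this groupoid. We are interested in those $\chi$ which send the edges with any given label into one element of $B$. Explicitly, this means the following.

\begin{definition}
A function $\chi\colon\Omega\to\{0,1\}$ is a \emph{cut} for $\mathcal{A}$ if every $x\in\mathcal{A}$ satisfies at least one of these conditions:
\begin{enumerate}[label=(\roman*)]
\item $\chi(\omega x)=\chi(\omega)$ for all $\omega\in\dom(x)$;
\item $\chi$ is constant on $\dom(x)$ and constant on $\ran(x)$.
\end{enumerate}
\end{definition}

Note that a cut is constant on $\dom(x)$ if and only if it is constant on $\ran(x)$.

\begin{example}\label{ex:fibre}
The indicator function of a component of the graph of $\mathcal{A}$ is a cut, by (i). The indicator function of a fibre of $\pi$ is a cut, by (ii).
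\end{example}

\begin{example}\label{ex:side}
Suppose that every component of the graph of $\mathcal{A}$ is a tree in which no label occurs twice. Let $y\in\mathcal{A}$ and $\varepsilon\in\{0,1\}$. In a component containing an edge labelled $y$, let $\chi_{y,\varepsilon}$ be $0$ on the source side of that edge and $1$ on its target side. On all other components let it be $\varepsilon$. Then $\chi_{y,\varepsilon}$ is a cut, since $y$ satisfies (ii) and all other letters satisfy (i).
\end{example}

\subsection{A representation criterion}

We now show that an action with enough cuts is the restriction of the action of a power of $B$ on a cube.

\begin{proposition}\label{prop:criterion}
Suppose that
\begin{enumerate}[label=(S\arabic*)]
\item any two distinct points of $\Omega$ are separated by a cut;
\item if $x\in\mathcal{A}$, $E$ is $\dom(x)$ or $\ran(x)$, and $\omega\notin E$, then some cut is constant on $E$ and takes the other value at $\omega$.
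\end{enumerate}
Then there is a subalgebra $D\in\var B$ of $\mathcal{I}(\Omega)$, in the full signature, which contains $\mathcal{A}$ and all maps of rank at most one. Moreover, if $s,t\in D$ and $s\wedge t\neq0$, then $s\wedge t=tt^*s$.
\end{proposition}

\begin{proof}
Let $\mathcal{C}$ be the set of all cuts. It is nonempty, as constant functions are cuts. By (S1), the map $\omega\mapsto(\chi(\omega))_{\chi\in\mathcal{C}}$ identifies $\Omega$ with a subset of $\{0,1\}^{\mathcal{C}}$. The coordinatewise action of $B^{\mathcal{C}}$ on this cube is a homomorphism $B^{\mathcal{C}}\to\mathcal{I}(\{0,1\}^{\mathcal{C}})$ in the full signature.

Let $U$ be the set of all $b\in B^{\mathcal{C}}$ such that both $b$ and $b^*$ send points of $\Omega$ to points of $\Omega$ whenever they are defined. Then $U$ is a subalgebra, and restriction to $\Omega$ is a homomorphism $\rho\colon U\to\mathcal{I}(\Omega)$. Put $D\defeq\rho(U)$, so that $D\in\var B$.

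The tuple $([\chi(\omega),\chi(\omega')])_\chi$ acts on the cube as $[\omega,\omega']$. Hence $D$ contains all maps of rank at most one.

Given $x\in\mathcal{A}$, define $b=(b_\chi)_\chi$ as follows. If $\chi$ takes constant values $\varepsilon$ on $\dom(x)$ and $\varepsilon'$ on $\ran(x)$, let $b_\chi=[\varepsilon,\varepsilon']$. Otherwise, let $b_\chi=1$. As each $\chi$ is a cut, $b$ extends $x$. By (S2), $b$ is undefined on $\Omega\setminus\dom(x)$ and $b^*$ is undefined on $\Omega\setminus\ran(x)$. Therefore $b\in U$ and $\rho(b)=x$.

Finally, each element of $B^{\mathcal{C}}$ acts as a restriction of a translation of $\mathbb{Z}^{\mathcal{C}}$. So two elements of $D$ which agree at one point agree wherever both are defined. This is the last statement.
\end{proof}

\begin{remark}
The inclusion $U\ltimes\Omega\to U\ltimes\{0,1\}^{\mathcal{C}}$ is a covering homomorphism, and $\rho$ pulls bisections back along it. This is a finite instance of the way in which the duality of \cite[Section 5]{Cordeiro} acts on morphisms.
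\end{remark}

\section{Finite algebras whose varieties contain the Brandt monoid}

Throughout this section we fix an integer $n\geq2$, and set
\[k\defeq n(n+1),\qquad K\defeq k+2.\]
We will construct a graph with two vertices $p,q$ and a word $v$ which does not lead from $p$ to $q$. No monoid with at most $n$ elements will be able to distinguish $v$ from all the words that do. At the same time, any $n$ elements of the associated inverse monoid will satisfy the identities of $B$.

\subsection{The bundle}

We start with the combinatorial data.

\begin{lemma}\label{lem:links}
There are integers $0=N_0<N_1<\cdots<N_{n^2+1}$ and a finite set of \emph{links} as follows. Each link $\ell$ has a \emph{level} $j\in\{2,\ldots,n^2+1\}$, a tuple of distinct \emph{entries} $r_1(\ell),\ldots,r_K(\ell)$, which are multiples of $K$ in $(N_{j-1},N_j]$, and a \emph{core}. A core of level $j$ is a strictly increasing, possibly empty, sequence of fewer than $n$ nonzero integers of absolute value at most $N_{j-1}$. Moreover:
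\begin{enumerate}[label=(\alph*)]
\item The incidence graph, which joins each link to its entries, has no cycle of length at most $2k+2$.
\item For each $j\geq2$ and each colouring of the integers in $(N_{j-1},N_j]$ with $n^{2K+2}$ colours, there is a colour $\gamma$ such that every core of level $j$ is the core of a link of level $j$ whose entries all have colour $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_1=1$. Given $N_{j-1}$, let $\mathcal{P}$ be the finite set of cores of level $j$. Apply Theorem \ref{thm:eh} with $m=K|\mathcal{P}|$, $c=n^{2K+2}$ and $g=2k+2$. Choose $N_j$ large enough to identify the vertices of the resulting hypergraph with multiples of $K$ in $(N_{j-1},N_j]$. Split each hyperedge into $|\mathcal{P}|$ disjoint $K$-tuples, and assign each element of $\mathcal{P}$ to one of them. These are the links of level $j$.

Property (b) follows by taking a monochromatic hyperedge. Links of different levels are disjoint, and so are links coming from the same hyperedge. Hence a cycle in the new incidence graph gives a closed walk without backtracking, of the same length, in one of the old ones. This proves (a).
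\end{proof}

In particular, two distinct links have at most one common entry.

Put $N\defeq N_{n^2+1}$. For $0<|r|\leq N$ and $1\leq i\leq K$, take a letter $x_{r,i}$. We say that it belongs to the \emph{block} $r$. The block $r$ has \emph{level} $j$ if $N_{j-1}<|r|\leq N_j$. Define
\[X_r\defeq x_{r,1}x_{r,2}\cdots x_{r,K},\qquad v\defeq X_{-N}\cdots X_{-1}X_1\cdots X_N.\]
For a link $\ell$ with entries $r_1,\ldots,r_K$ and core $(s_1,\ldots,s_m)$, define
\[Y_\ell^-\defeq x_{-r_1,1}x_{-r_2,2}\cdots x_{-r_K,K},\qquad P_\ell\defeq X_{s_1}\cdots X_{s_m},\qquad Y_\ell^+\defeq x_{r_K,1}x_{r_{K-1},2}\cdots x_{r_1,K}.\]

\begin{definition}
The labelled graph $\Gamma$, with vertex set $\Omega$, consists of the following directed paths.
\begin{enumerate}[label=(\roman*)]
\item The \emph{left trunk}, labelled $X_{-N}\cdots X_{-1}$, which starts at a vertex $p$.
\item The \emph{right trunk}, labelled $X_1\cdots X_N$, which is disjoint from the left one and ends at a vertex $q$.
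\item For each link $\ell$, a \emph{bridge} whose interior vertices are new. It starts at the target of the trunk edge $x_{-r_1,1}$, ends at the source of the trunk edge $x_{r_1,K}$, and is labelled
\[(x_{-r_2,2}\cdots x_{-r_K,K})\;P_\ell\;(x_{r_K,1}\cdots x_{r_2,K-1}).\]
\end{enumerate}
The first and last $K-1$ edges of a bridge form its \emph{left} and \emph{right ramps}. The ends of the bridges are called \emph{forks}.
\end{definition}

\[\begin{tikzpicture}
\node (p) at (0,0) {$p$};
\node (o) at (2,0) {$\bullet$};
\node (a) at (5,0) {$\bullet$};
\node (b) at (6,0) {$\bullet$};
\node (u) at (9,0) {$\bullet$};
\node (q) at (11,0) {$q$};
\node (c) at (4,1.3) {$\bullet$};
\node (d) at (7,1.3) {$\bullet$};
\draw[->] (p)--(o); \draw[->] (o)--(a);
\draw[->] (b)--(u); \draw[->] (u)--(q);
\draw[->] (o)--(c) node[midway,above left] {left ramp};
\draw[->] (c)--(d) node[midway,above] {$P_\ell$};
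\draw[->] (d)--(u) node[midway,above right] {right ramp};
\node at (2.5,-0.5) {$X_{-N}\cdots X_{-1}$};
\node at (8.5,-0.5) {$X_1\cdots X_N$};
\end{tikzpicture}\]

There is a unique bundle $\pi\colon\Omega\to\mathbb{Z}/K\mathbb{Z}$ such that every edge labelled $x_{r,i}$ goes from $\pi^{-1}(i-1)$ to $\pi^{-1}(i)$. We call $\pi(\omega)$ the \emph{phase} of $\omega$.

Distinct links with the same first entry have distinct second entries. So two distinct edges with the same label never share a source or a target, and each letter acts as an arrow of $\mathcal{I}(\pi)$. Let $T$ be the inverse submonoid of $\mathcal{I}(\Omega)$ generated by the letters and all maps of rank at most one.

A \emph{junction} is a vertex of nonzero phase at which edges from two different blocks meet. The following properties can be read from the definition.
\begin{enumerate}[label=(F\arabic*)]
\item $\Gamma$ has no directed cycle. A vertex of phase $0$ has at most one incoming and at most one outgoing edge.
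\item The blocks meeting at a junction are multiples of $K$, and have the same sign and the same level.
\item The junctions with negative blocks are of two kinds: the forks on the left trunk, which have phase $1$, and the vertices of phase $i\in\{2,\ldots,K-1\}$ on the left ramps. At the latter, only $x_{-r_i(\ell),i}$ and $x_{-r_{i+1}(\ell),i+1}$ meet.
\end{enumerate}

Reversing all edges and renaming $x_{r,i}$ as $x_{-r,K+1-i}$ produces a graph of the same form, with the cores reflected. This exchanges left with right, and domains with ranges. The words ``by symmetry'' will refer to this operation.

\subsection{An identity which fails in \texorpdfstring{$T$}{T}}

For each link $\ell$, with first entry $r_1$, the word
\[u_\ell\defeq X_{-N}\cdots X_{-r_1-1}\;Y_\ell^-P_\ell Y_\ell^+\;X_{r_1+1}\cdots X_N\]
labels a path from $p$ to $q$.

\begin{lemma}\label{lem:fool}
Let $h$ be a homomorphism from the free monoid on the letters to a monoid $S$ with $|S|\leq n$. Then $h(v)=h(u_\ell)$ for some link $\ell$.
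\end{lemma}

\begin{proof}
For $1\leq r\leq N$, let $\alpha(r)$ be the image under $h$ of the prefix of $v$ which ends with $X_{-r}$. Let $\beta(r)$ be the image of the prefix which ends just before $X_r$. The pair $(\alpha(r),\beta(r))$ takes at most $n^2$ values, and there are $n^2+1$ levels. Hence there is a level $j\geq2$ such that every pair occurring at level $j$ also occurs at a lower level.

Colour each $r\in(N_{j-1},N_j]$ by the tuple
\[\bigl(\alpha(r),\beta(r),h(x_{-r,1}),\ldots,h(x_{-r,K}),h(x_{r,1}),\ldots,h(x_{r,K})\bigr)\in S^{2K+2}.\]
Let $\gamma$ be the colour given by Lemma \ref{lem:links}(b), and let $\alpha,\beta$ be its first two coordinates. There is $r\leq N_{j-1}$ with $\alpha(r)=\alpha$ and $\beta(r)=\beta$. Thus
\[\alpha\,h(X_{s_1})\cdots h(X_{s_m})=\beta,\]
where $s_1<\cdots<s_m$ are the nonzero integers of absolute value less than $r$.

If two of the $m+1$ partial products $\alpha,\ \alpha h(X_{s_1}),\ \ldots$ coincide, we may delete the factors between them. Repeating this, we obtain the same equality for a subsequence with $m<n$. This subsequence is a core of level $j$.

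Choose a link $\ell$ of level $j$ with this core, whose entries $r_1,\ldots,r_K$ all have colour $\gamma$. Then $h(Y_\ell^-)=h(X_{-r_1})$ and $h(Y_\ell^+)=h(X_{r_1})$. Therefore
\[h(u_\ell)=\alpha(r_1)\,h(P_\ell)\,h(X_{r_1}\cdots X_N)=\beta(r_1)\,h(X_{r_1}\cdots X_N)=h(v).\qedhere\]
\end{proof}

\begin{proposition}\label{prop:identity}
There is a semigroup identity which holds in all monoids with at most $n$ elements and fails in $T$.
\end{proposition}

\begin{proof}
Regard the letters as variables, and let $z$ be one more variable. Let $W$ be the concatenation, in any order, of all products of at least one and at most $n$ words of the form $u_\ell z$. Consider the identity
\[(WvzW)^{n!}\approx W^{n!}.\]

Let $h$ be an evaluation in a monoid with at most $n$ elements, and let $S'$ be the subsemigroup generated by the elements $h(u_\ell z)$. Every element of $S'$ is a product of at most $n$ generators, so $h(W)$ lies in the minimal ideal of $S'$. By Lemma \ref{lem:fool}, $h(vz)\in S'$. The minimal ideal is completely simple, so $h(WvzW)$ and $h(W)$ lie in the same maximal subgroup. Both sides of the identity evaluate to the neutral element of that group.

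In $T$, evaluate each letter as itself and $z$ as $[q,p]$. Every $u_\ell z$ evaluates to $[p,p]$, and hence so does $W^{n!}$. On the other hand, reading $v$ backwards from $q$ leads to the first vertex of the right trunk, which has no incoming edge. So $vz$ evaluates to $0$, and the identity fails.
\end{proof}

\subsection{Elements of rank at least two}

We now show that each element of $T$ depends on few blocks.

\begin{lemma}\label{lem:unique}
Let $y,y'$ be letters from different blocks and let $i\neq0$ be a phase. At most one vertex of phase $i$ is incident both with an edge labelled $y$ and with an edge labelled $y'$.
\end{lemma}

\begin{proof}
Such a vertex is a junction. By (F2) and symmetry, we may assume that the two blocks are $-s$ and $-s'$, with $s,s'>0$. If $i\geq2$, the vertex lies on the left ramp of a link having both $s$ and $s'$ as entries. There is at most one such link, and its left ramp has only one vertex of phase $i$.

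Let $i=1$, and suppose that the forks in the blocks $-r$ and $-r'$ both have the stated property, where $r\neq r'$. Let $t\in\{s,s'\}$. Either $t=r$, or $t=r_2(\ell)$ for a link with $r_1(\ell)=r$. The same holds with $r'$ in place of $r$. This gives a path of length $2$ or $4$ from $r$ to $r'$ in the incidence graph, on which every link has second entry $t$. The paths for $t=s$ and $t=s'$ are therefore different. So there is a cycle of length at most $8$, contrary to Lemma \ref{lem:links}(a).
\end{proof}

\begin{lemma}\label{lem:support}
Every element of $T$ of rank at least two is a product, possibly empty, of letters and inverses of letters taken from at most $n+1$ blocks.
\end{lemma}

\begin{proof}
The maps of rank at most one form an ideal. So such an element is given by a word $w$ in the letters and their inverses, which we may assume to be nonempty.

Consider the graph on the pairs $(\omega,\omega')$ of distinct vertices of $\Gamma$, with an edge labelled $x$ from $(\omega,\omega')$ to $(\omega x,\omega'x)$ whenever both are defined. Since $w$ has rank at least two, it labels a walk in some component $\Delta$ of this graph. It suffices to bound the number of blocks occurring in $\Delta$.

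By Lemma \ref{lem:unique}, edges of $\Delta$ from different blocks can only meet in phase $0$. Distinct edges with a common source, or with a common target, belong to different blocks. Together with (F1), this shows that $\Delta$ is a directed path. Its two projections are directed paths in $\Gamma$ which change blocks only in phase $0$.

No label occurs twice on the trunks, so one of the projections contains an edge of the bridge of some link $\ell$. This projection cannot continue through an end of the bridge, nor through a vertex of nonzero phase on a ramp, since it would change blocks there. Hence it is a single edge, or its label is a factor of $x_{-r_K(\ell),K}\,P_\ell\,x_{r_K(\ell),1}$. This word involves at most $n+1$ blocks.
\end{proof}

\subsection{The local structure}

Throughout this subsection, $Q$ is a set of at most $k$ blocks, $\mathcal{A}_Q$ is the set of their letters, and $\Gamma_Q$ is the graph of $\mathcal{A}_Q$. Its vertex set is still $\Omega$. We say that a subpath of a trunk \emph{enters} the block $r$ if it contains a vertex of nonzero phase from the segment labelled $X_r$.

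\begin{lemma}\label{lem:components}
Let $C$ be a component of $\Gamma_Q$.
\begin{enumerate}[label=(\alph*)]
\item Either $C$ is a subpath of a bridge avoiding its ends, or $C$ meets exactly one trunk. If it meets the left trunk, it consists of a subpath $C_0$ of that trunk and proper initial segments of left ramps. The path $C_0$ enters at most one block which is a multiple of $K$, so all these segments start at the same fork. The symmetric statement holds for the right trunk.
\item $C$ is a tree. Its edges from any block $r$ form a directed path labelled by a factor of $X_r$. In particular, no label occurs twice in $C$.
\item If $C$ contains edges labelled $x_{s',K}$ and $x_{s,1}$ with $s'\neq s$, then they lie on a directed path in $C$, and the former precedes the latter if and only if $s'<s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each ramp involves $K-1>k$ different blocks, so one of its edges is missing from $\Gamma_Q$. This gives the description of $C$. A subpath of a trunk entering two multiples of $K$ would contain edges from the $K-1$ or more blocks between them, which is impossible for the same reason.

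(b) The claim is clear for a subpath of a bridge. Indeed, the blocks of the two ramps are pairwise distinct, and those of the core are pairwise distinct and of lower level.

Suppose that $C$ meets the left trunk and contains segments of ramps starting at the fork in the block $-r$. The blocks on these segments are multiples of $K$ different from $-r$, so they do not occur in $C_0$. They are also pairwise distinct, since two links with first entry $r$ have no other common entry. The claim follows, and the right trunk is symmetric.

(c) The segments of ramps in (a) only contain letters $x_{r,i}$ with $2\leq i\leq K-1$. So both edges lie on a subpath of a trunk or of a bridge. Along a trunk the blocks increase. On a bridge, the letters $x_{r,i}$ with $i\in\{1,K\}$ occur only as the last letter of the left ramp, in the core, and as the first letter of the right ramp. There the blocks increase as well.
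\end{proof}

By (b), the cuts $\chi_{y,\varepsilon}$ of Example \ref{ex:side} are available for $\mathcal{A}_Q$. At junctions we need one more kind of cut.

\begin{lemma}\label{lem:junction}
Let $\omega_0$ be a vertex of phase $i\neq0$ at which edges of $\Gamma_Q$ from two different blocks meet. Let $\omega\neq\omega_0$ be a vertex of phase $i$ in the same component $C$. Then there is $\chi\colon\Omega\to\{0,1\}$, constant on the domain and on the range of every letter of $\mathcal{A}_Q$, such that $\chi(\omega_0)\neq\chi(\omega)$.
\end{lemma}

\begin{proof}
For a vertex $\nu$ of phase $i$, let $Q(\nu)$ be the set of blocks of the edges of $\Gamma_Q$ at $\nu$. Call two elements of $Q$ \emph{adjacent} if they lie in a common set $Q(\nu)$. Let $Q_0$ be the connected component of this relation which contains $Q(\omega_0)$. Define $\chi(\nu)=1$ if $\nu$ has phase $i$ and $Q(\nu)$ meets $Q_0$, and $\chi(\nu)=0$ otherwise.

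The domain of a letter from a block $r\in Q$ is either disjoint from $\pi^{-1}(i)$, or consists of vertices $\nu$ of phase $i$ with $r\in Q(\nu)$. So $\chi$ is constant on it, and likewise on the range. We have $\chi(\omega_0)=1$. Let us assume that $\chi(\omega)=1$ and find a contradiction.

By symmetry, we may assume that the blocks at $\omega_0$ are negative, say of level $j$. By (F2), all elements of $Q_0$ are negative multiples of $K$ of level $j$.

Suppose first that $C$ is a subpath of a bridge avoiding its ends. Then $\omega_0$ lies on the left ramp, so the link has level $j$. All negative blocks of level $j$ on this bridge lie on the left ramp, so $\omega$ is on that ramp too. Since it has only one vertex of phase $i$, we get $\omega=\omega_0$, a contradiction.

Thus $C$ meets the left trunk and contains a fork, say in the block $-r$. If $\omega$ is on the trunk, then it lies in the block $-r$. Otherwise, by Lemma \ref{lem:components}(a), $Q(\omega)$ would consist of a block which is not a multiple of $K$. If $i=1$, then $\omega$ and $\omega_0$ are both on the trunk, so both are this fork, a contradiction.

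Hence $i\geq2$, and $\omega_0$ lies on the left ramp of a link $\ell$ with $r_1(\ell)=r$. There are two possibilities for $\omega$:
\begin{itemize}
\item $\omega$ is on the trunk, and $Q(\omega)=\{-r\}$;
\item $\omega$ is on the left ramp of a link $\ell'\neq\ell$ with $r_1(\ell')=r$.
\end{itemize}
By (F3), any two distinct adjacent elements of $Q_0$ are of the form $-r_i(\ell'')$ and $-r_{i+1}(\ell'')$ for some link $\ell''$. There is a chain of at most $k-1$ adjacencies from $Q(\omega_0)$ to $Q(\omega)$. It yields a walk from $\ell$ to $r$ in the incidence graph, of length at most $1+2(k-1)+2=2k+1$.

Each step of this walk joins a link to its $i$-th or $(i+1)$-th entry, or joins $\ell'$ to $r$. As $i\geq2$ and $\ell'\neq\ell$, no step is the edge between $\ell$ and $r=r_1(\ell)$. Adding that edge produces a cycle of length at most $2k+2$, contrary to Lemma \ref{lem:links}(a).
\end{proof}

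\begin{proposition}\label{prop:local}
The set $\mathcal{A}_Q$ satisfies {\normalfont(S1)} and {\normalfont(S2)}.
\end{proposition}

\begin{proof}
Vertices in different components are separated by the indicator of a component. Distinct vertices in the same component are separated by $\chi_{y,0}$, where $y$ labels any edge on the path between them. This proves (S1).

For (S2), by symmetry it is enough to consider domains. Let $x=x_{s,i+1}\in\mathcal{A}_Q$, where $0\leq i\leq K-1$, and let $\omega\notin\dom(x)$. If $\omega$ does not have phase $i$, or if its component $C$ has no edge labelled $x$, then a cut from Example \ref{ex:fibre} has the required property.

So assume that $\omega$ has phase $i$ and that $C$ has an edge labelled $x$, with source $\omega_0\neq\omega$. If $\omega$ is on the target side of this edge, we use $\chi_{x,0}$. Otherwise, the path in $C$ from $\omega_0$ to $\omega$ starts with an edge labelled by some $y\neq x$. There are three cases.
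\begin{enumerate}[label=(\arabic*)]
\item \emph{$i\neq0$ and $y$ belongs to the block $s$.} Then $y=x_{s,i}$, and this edge enters $\omega_0$. By Lemma \ref{lem:components}(b), $y$ immediately precedes $x$ in every component containing both. So $\chi_{y,1}$ is $1$ on $\dom(x)$ and $0$ at $\omega$.
\item \emph{$i=0$.} By (F1), the edge labelled $y$ enters $\omega_0$, so $y=x_{s',K}$ for some $s'$. By Lemma \ref{lem:components}(b) and (c), applied to $C$, we have $s'<s$. By (c) again, $y$ precedes $x$ on a directed path in every component containing both. Once more, $\chi_{y,1}$ is $1$ on $\dom(x)$ and $0$ at $\omega$.
\item \emph{$i\neq0$ and $y$ belongs to another block.} The function of Lemma \ref{lem:junction} is a cut. It is constant on $\dom(x)$, which contains $\omega_0$, and takes the other value at $\omega$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The absence of a finite basis}

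\begin{proposition}\label{prop:witness}
$T$ is a subalgebra of $\mathcal{I}(\Omega)$ in the full signature. It satisfies every identity of $B$, in this signature, which has at most $n$ variables.
\end{proposition}

\begin{proof}
Take any $n$ elements of $T$. By Lemma \ref{lem:support}, there is a set $Q$ of at most $n(n+1)=k$ blocks such that each of them has rank at most one or lies in the inverse monoid generated by $\mathcal{A}_Q$. By Propositions \ref{prop:local} and \ref{prop:criterion}, they all lie in a subalgebra $D\in\var B$.

Since $n\geq2$, this applies to any $s,t\in T$, and shows that $s\wedge t$ is $0$ or $tt^*s$. So $T$ is closed under $\wedge$. The statement about identities follows as well.
\end{proof}

Let $\tau$ be any family of terms of the full signature which includes the product $xy$. We write $B^\tau$ and $T^\tau$ for the algebras whose operations are given by these terms.

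\begin{theorem}\label{thm:brandt}
Let $A$ be a finite algebra of the same type as $B^\tau$, and suppose that $B^\tau\in\var A$. Then the identities of $A$ have no basis in a bounded number of variables. In particular, $A$ is nonfinitely based.
\end{theorem}

\begin{proof}
Let $n\geq|A|^{|A|}$, and consider the corresponding algebra $T$. Every identity of $A$ in at most $n$ variables holds in $B^\tau$, and hence in $T^\tau$ by Proposition \ref{prop:witness}.

Let $w\approx w'$ be the identity of Proposition \ref{prop:identity}. It holds in the monoid of all maps $A\to A$, acting on the right. Evaluating the variables as right multiplications, we see that $A$ satisfies $z_0w\approx z_0w'$, where $z_0$ is a new variable and all products are bracketed from the left. This identity fails in $T^\tau$, as we see by taking $z_0=1$.

So the identities of $A$ in at most $n$ variables do not form a basis, for any large $n$.
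\end{proof}

\begin{example}
Let $X$ be a finite set with at least two points. Consider the binary relations on $X$ under composition, together with any selection of the following: converse, intersection, the identity relations on the domain and on the range, the empty relation, and the identity relation. This algebra is nonfinitely based, since the corresponding $B^\tau$ is a subalgebra when $|X|=2$, and lies in its variety in general. For the latter claim, take the relations of the form $b\cup b'$, where $b\in B$ acts on two fixed points and $b'$ is the empty or the identity relation on the remaining ones, and map $b\cup b'$ to $b$.
\end{example}

\section{Involution semigroups}

From now on, $B$ is regarded as an involution semigroup under inversion. In view of Theorems \ref{thm:adv} and \ref{thm:brandt}, it remains to understand the untwisted involution semigroups whose varieties do not contain $B$.

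\subsection{Projections}

A \emph{projection} is an idempotent fixed by the involution. The next two lemmas are standard arguments with Green's relations; compare \cite{ADPV}.

\begin{lemma}\label{lem:projections}
Let $S$ be a finite involution semigroup which is not twisted, and let $e\in S$ be idempotent. Then there is a projection $p\mathrel{\gR}e$, and the monoids $eSe$ and $pSp$ are isomorphic. Consequently, every regular $\gL$-class contains a projection, and $e\mathrel{\gJ}e^*$.
\end{lemma}

\begin{proof}
Consider the involution subsemigroup of $S\times S$ generated by the idempotent $g=(e,e^*)$. The products which involve both $g$ and $g^*$ form an ideal $I$, closed under the involution. If $g\notin I$, then $g^*\notin I$ and $g\neq g^*$, so the Rees quotient by $I$ is $\TSL$. Hence $g\in I$.

Multiplying by $g$ on both sides, we get $g=(gg^*)^mg$ for some $m\geq1$. Let $p\defeq(ee^*)^m$. Then $p^*=p$, $pe=e$ and $ep=p$, so $p^2=pep=p$. Thus $p$ is a projection and $p\mathrel{\gR}e$.

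The map $x\mapsto xp$ is an isomorphism $eSe\to pSp$, with inverse $y\mapsto ye$. Applying the involution gives $p\mathrel{\gL}e^*$, and the last statements follow.
\end{proof}

\begin{lemma}\label{lem:divisor}
Let $M$ be a finite involution monoid which is not twisted. If some regular $\gJ$-class $J$ of $M$ is not a subsemigroup, then $B\in\var M$.
\end{lemma}

\begin{proof}
Take $x,y\in J$ with $xy\notin J$, and projections $q\in L_x$ and $r\in R_y$. Then $L_q\cap R_r$ contains no idempotent. In particular, $L_q\neq L_r$ and $R_q\neq R_r$.

Choose $b\in R_r\cap L_q$, so that $b^*\in L_r\cap R_q$. Then $b^2\notin J$, and $(b^*)^2\notin J$ because $J^*=J$. On the other hand, $L_b\cap R_{b^*}$ and $L_{b^*}\cap R_b$ contain the idempotents $q$ and $r$, respectively. So the value of a word in $b$ and $b^*$ is located as follows:
\begin{itemize}
\item the empty word lies strictly above $J$, since $J$ is not the group of units;
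\item a nonempty alternating word lies in $J$, in the $\gR$-class of its first factor and the $\gL$-class of its last factor;
\item any other word lies strictly below $J$.
\end{itemize}
Thus its value in $M$ determines its value in $B$ under $b\mapsto[0,1]$. This gives a homomorphism from the involution submonoid generated by $b$ onto $B$.
\end{proof}

\subsection{Zimin words}

We now treat the remaining case of Theorem \ref{thm:sapir}(b), in which the obstruction lies inside a subgroup. Sapir's theorem concerns plain identities, and the point is to exclude starred letters as well.

\begin{lemma}\label{lem:group}
Let $H$ be a group with trivial centre, and write $Z_l=y_1\cdots y_m$ as a product of variables, where $l\geq0$. Suppose that $d_0,\ldots,d_m\in H$ satisfy
\[d_0\,g(y_1)\,d_1\cdots g(y_m)\,d_m=g(y_1)\cdots g(y_m)\]
for every assignment $g$ of elements of $H$ to the variables. Then $d_0=\cdots=d_m=1$.
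\end{lemma}

\begin{proof}
The case $l=0$ is trivial. For $l\geq1$, the equality has the form $E\,g(x_l)\,F=P\,g(x_l)\,P$, where $P=g(Z_{l-1})$, and $E$ and $F$ do not depend on $g(x_l)$. So $P^{-1}E\,t=t\,PF^{-1}$ for all $t\in H$. Taking $t=1$ gives $P^{-1}E=PF^{-1}$, and this element is therefore central. Hence $E=P=F$ for every assignment, and the result follows by induction.
\end{proof}

\begin{proposition}\label{prop:zimin}
Let $M$ be a finite involution monoid which is not twisted and whose regular $\gJ$-classes are subsemigroups. If the reduct of $M$ is inherently nonfinitely based, then all Zimin words are involutory isoterms for $M$.
\end{proposition}

\begin{proof}
For an idempotent $e$, let $J_e$ be its $\gJ$-class and put $M_e\defeq\{x\in M:e\in MxM\}$. Let us first check that $M_e$ is a submonoid having $J_e$ as an ideal. If $e=sxt$, then $xte\in J_e$. For $y\in J_e$ we get $yxte\in J_e$, and so $yx\in J_e$. Thus $J_eM_e\subseteq J_e$, and dually $M_eJ_e\subseteq J_e$. If $x,y\in M_e$, then $exy\in J_e$, so $xy\in M_e$. It follows also that $eM_ee=H_e$. Since $e\mathrel{\gJ}e^*$, both $M_e$ and $J_e$ are closed under the involution.

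Take $a$, $f$ and $d$ as in Theorem \ref{thm:sapir}(b). Let $G\defeq H_f$, and let $C$ be the hypercentre of $G$. Define a congruence on the monoid $M_f$ by
\[x\equiv y\iff sxt\,C=syt\,C\quad\text{for all }s\in fM_f\text{ and }t\in M_ff.\]
The elements $faf$ and $fa^{d+1}f$ lie in $G$, in different cosets of $C$. Therefore $G\neq C$ and $a\not\equiv a^{d+1}$.

\medskip\noindent\emph{Claim.} Let $u$ be a possibly empty involutory word in one variable. If $u(x)\equiv x$ for all $x\in M_f$, then $u$ is that variable.

\smallskip
If $u$ is empty, then $a\equiv1\equiv a^{d+1}$, which is false. If $u$ is the starred variable, then $xy\equiv(xy)^*=y^*x^*\equiv yx$ for all $x,y\in M_f$. So $G/C$ is abelian, which is impossible for a nontrivial group with trivial centre.

Suppose that $u$ has length at least two. Iterating $u$, we see that $a$ is congruent to arbitrarily long products of $a$ and $a^*$. In a finite semigroup, every sufficiently long product has a nonempty segment with idempotent value. So $a\equiv set$, where $s,t\in M_f$ and $e\in M_f$ is an idempotent product of factors $a$ and $a^*$.

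One of $a$ and $a^*$ lies in $M_e$, hence both do, and so does $a^2$. Write $e=s'a^2t'$. As $e\in M_f$, we have $s',t'\in M_f$. Thus the classes of $a$ and $a^2$ are $\gJ$-related in $M_f/{\equiv}$, so the class of $a$ lies in a subgroup. This implies $a\equiv a^{d+1}$, a contradiction. The claim is proved.

\medskip
We now show, by induction on $n\geq0$, that if $M_f$ satisfies $Z_n\approx w$ for a possibly empty involutory word $w$, then $w=Z_n$. This implies the proposition.

Let $n=0$, and suppose that $w$ is nonempty. Substituting $f$ for all variables gives $1\in J_f$. Then $M_f$ is the group of units, so $a^{d+1}=a$, which is false.

Let $n\geq1$. We have $Z_n=x_1y_1x_1\cdots y_mx_1$, where $y_1\cdots y_m=Z_{n-1}(x_2,\ldots,x_n)$. Substituting $1$ for $x_1$ and using the induction hypothesis, we obtain
\[w=u_0\,y_1\,u_1\cdots y_m\,u_m,\]
where the $u_i$ are possibly empty involutory words in $x_1$.

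Fix $x\in M_f$, $s\in fM_f$ and $t\in M_ff$. Define elements of $G$ by $c\defeq sxt$ and $d_i\defeq c^{-1}\,s\,u_i(x)\,t$. Given any assignment $g\colon\{x_2,\ldots,x_n\}\to G$, substitute $x$ for $x_1$, and $t\,g(x_j)\,c^{-1}s$ for $x_j$ when $j\geq2$. Multiplying the identity $Z_n\approx w$ by $c^{-1}s$ on the left and by $t$ on the right gives
\[g(y_1)\cdots g(y_m)=d_0\,g(y_1)\,d_1\cdots g(y_m)\,d_m.\]
By Lemma \ref{lem:group}, applied in $G/C$, every $d_i$ lies in $C$. As $s$ and $t$ were arbitrary, $u_i(x)\equiv x$ for all $x\in M_f$. By the claim, $u_i=x_1$ for all $i$, that is, $w=Z_n$.
\end{proof}

\subsection{The main theorem}

Putting the cases together, we obtain the answer to the question of the introduction.

\begin{theorem}[Sapir's obstruction for involution semigroups]\label{thm:main}
Let $S$ be a finite involution semigroup whose reduct is inherently nonfinitely based. Then $S$ is inherently nonfinitely based, or $B\in\var S$. In either case $S$ is nonfinitely based, and so is every finite algebra whose variety contains $S$.
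\end{theorem}

\begin{proof}
If $S$ is twisted, then it is inherently nonfinitely based by Theorem \ref{thm:adv}(b). Suppose that it is not. By Theorem \ref{thm:sapir}(a) and Lemma \ref{lem:projections}, there is a projection $p$ such that the involution monoid $M\defeq pSp$ has an inherently nonfinitely based reduct. As an involution subsemigroup of $S$, it is not twisted.

If some regular $\gJ$-class of $M$ is not a subsemigroup, then $B\in\var S$ by Lemma \ref{lem:divisor}. Otherwise, by Proposition \ref{prop:zimin}, all Zimin words are involutory isoterms for $M$, and hence for $S$. Then $S$ is inherently nonfinitely based by Theorem \ref{thm:adv}(a). This proves the alternative.

Let $A$ be a finite algebra with $S\in\var A$. If $B\in\var S$, then $A$ is nonfinitely based by Theorem \ref{thm:brandt}, with $\tau$ consisting of product and inversion. Now suppose that $S$ is inherently nonfinitely based. The involution semigroups in $\var A$ form a locally finite variety containing $S$, which would be finitely based if $A$ were. So $A$ is nonfinitely based in this case too.
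\end{proof}

\begin{remark}
The word ``inherently'' can be neither removed from the hypothesis, by \cite{Lee}, nor added to the conclusion, by \cite{Sapir3}.
\end{remark}

The hypothesis of Theorem \ref{thm:main} does not involve the involution, and can be checked with Theorem \ref{thm:sapir}. We finish with the simplest instance.

\begin{corollary}\label{cor:regular}
Let $S$ be a finitely based finite involution semigroup. Then, for every idempotent $e$, the regular $\gJ$-classes of $eSe$ are subsemigroups. In particular, every finitely based finite regular involution monoid is a union of groups.
\end{corollary}

\begin{proof}
Suppose that $x,y$ lie in a regular $\gJ$-class $J$ of $M=eSe$ and that $xy\notin J$. Take an idempotent $f\in R_y$. Then $xf\notin J$, so $fxf\notin H_f$, although $f\in MxM$. By Theorem \ref{thm:sapir}, the reduct of $S$ is inherently nonfinitely based, contrary to Theorem \ref{thm:main}.

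For the last statement, take $e=1$. Then $x\mathrel{\gJ}x^2$ for all $x\in S$, so every element lies in a subgroup.
\end{proof}

\begin{example}
The \emph{Jones monoid} $J_m$ consists of the planar pairings of $m$ left points and $m$ right points. It is generated by idempotents $h_1,\ldots,h_{m-1}$, with $h_ih_jh_i=h_i$ when $|i-j|=1$; see \cite{ACHLV}. Let $m\geq4$. The elements $h_1$, $h_2$ and $h_3$ lie in one regular $\gJ$-class, and each has $m-2$ through strings. The product $h_1h_3$ has only $m-4$, so it lies outside this class. By Corollary \ref{cor:regular}, $J_m$ is nonfinitely based under every involution. This includes the reflection, a case which to our knowledge had remained undecided.
\end{example}

\end{document}
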